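\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\RD}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Discriminants and isomorphisms of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the discriminant to decide, for every root datum, which values of the parameter give isomorphic, Morita equivalent or derived equivalent affine Hecke algebras. Away from the parameter $-1$ we also classify these algebras as the root datum varies.
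\end{abstract}

\maketitle

\section*{Introduction}

The Hecke algebra of a finite Weyl group over $\C$ is isomorphic to the group algebra for all but finitely many values of its parameter $q$. Iwahori asked whether this remains true for affine Weyl groups; see \cite{SX}. His question is a special case of the isomorphism problem for the affine Hecke algebras $H(\RD,q)$, where $\RD$ is a root datum and $q\in\C^\times$. To our knowledge, the following is what has been established.
\begin{enumerate}
\item[(1)] {\bf Type $A_1$.} It is classical that $H(\RD,q)\cong H(\RD,1)$ for $q\neq-1$.
\item[(2)] {\bf Type $A_2$.} Xi answered Iwahori's question negatively \cite[11.7]{Xi}. Yan then showed that the algebra determines $q$ up to inversion \cite{Ya}.
\item[(3)] {\bf Other types.} Shoji and Xi proved that $H(\RD,q)\not\cong H(\RD,1)$ for $q\ne1$, if there is no component of type $A_1$ and, in the presence of $E_8$, the order of $q$ is not $11$ or $13$ \cite{SX}.
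\end{enumerate}
One difficulty is that familiar invariants miss $q$. The center does not depend on it, and neither does periodic cyclic homology away from roots of unity \cite{BN}. Our aim is to solve the problem for every root datum.

Throughout, $\RD=(X,R,X^\vee,R^\vee)$ is a reduced root datum with $R\neq\emptyset$ and Weyl group $W$. Algebras and equivalences are $\C$-linear. For $q\neq -1$ put
$$h(q)=\frac{q-1}{q+1}.$$
Then $q'=q^{\pm1}$ exactly when $h(q')^2=h(q)^2$.

\begin{theorem}\label{thmA}
For $q,q'\in\C^\times$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $H(\RD,q)$ and $H(\RD,q')$ are isomorphic.
\item[(2)] $H(\RD,q)$ and $H(\RD,q')$ are derived equivalent.
\item[(3)] One of the following holds:
\begin{enumerate}
\item[(a)] $q'=q^{\pm1}$;
\item[(b)] $q,q'\neq-1$, every component of $R$ has type $A_1$ or $B_2$, and $h(q')^4=h(q)^4$;
\item[(c)] $q,q'\neq-1$ and every component of $R$ has type $A_1$.
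\end{enumerate}
\end{enumerate}
\end{theorem}

Morita equivalence lies between (1) and (2), so it is classified too. Taking $q'=1$ settles Iwahori's question without exceptions: if $R$ has a component of rank at least two, then $H(\RD,q)$ is the group algebra only for $q=1$. Case (b) shows that Yan's theorem does not extend to all types. For example, in type $B_2$ the parameters $3$ and $(3+4\sqrt{-1})/5$ give isomorphic algebras.

The root datum may also be allowed to vary.

\begin{theorem}\label{thmB}
Let $q\neq-1$. If $H(\RD,q)$ and $H(\RD',q')$ are derived equivalent, then they are isomorphic. This happens if and only if $q,q'$ satisfy Theorem \ref{thmA}(3) and
\begin{enumerate}
\item[(1)] for $q\neq1$: up to isomorphism, $\RD'$ is obtained from $\RD$ by replacing some direct factors $SL_2$ by $PGL_2$ and some direct factors $PGL_2$ by $SL_2$;
\item[(2)] for $q=1$: some isomorphism $X\to X'$ carries $W$ to $W'$.
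\end{enumerate}
\end{theorem}

Both theorems rest on a discriminant formula. The center of $H=H(\RD,q)$ is $Z=\C[X]^W$. Let $R_2=\{\alpha\in R\mid\alpha^\vee\in2X^\vee\}$ and
\begin{equation}\label{Edelta}\tag{E0.2.1}
\delta_q=\prod_{\alpha\in R}(1-qe^\alpha)\prod_{\alpha\in R_2}(1+e^\alpha)\in Z.
\end{equation}

\begin{theorem}\label{thmC}
For every height one prime $\fp$ of $Z$, the discriminant $d(H_\fp/Z_\fp)$ equals $\delta_q^{|W|^2/2}$ up to a unit of $Z_\fp$. If $H$ is free over $Z$, then $d(H/Z)$ equals $\delta_q^{|W|^2/2}$ up to a unit of $Z$.
\end{theorem}

The strategy comes from Chan, Young and Zhang \cite{CYZ}, who build on Ceken, Palmieri, Wang and Zhang \cite{CPWZ}. One computes the discriminant in a localization where the algebra is simpler, uses its invariance to bound the degrees of all isomorphisms, and removes unipotent automorphisms by taking logarithms. In those papers the degree bound comes from the discriminant being dominating or from its divisors. Here it comes from a differential form with poles along $\delta_q=0$. We show that the valuations at which this form has the worst possible pole are the points of the Weyl chamber. This forces an isomorphism to be triangular on the center, and the problem then reduces to rank two.

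Several ingredients have other precedents. The zero set of $\delta_q$ is the one predicted by Kato's irreducibility criterion \cite{Ka}; see \cite{BY} for the general link between discriminants and Azumaya loci. Morita and derived versions of the discriminant method appear in \cite{LWZ}. Selecting valuations by means of a volume form is the idea of the essential skeleton of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{KS,MN}.

We give two applications. The first concerns automorphisms. Write $m_\lambda=\sum_{\mu\in W\lambda}e^\mu$.

\begin{theorem}\label{thmD}
Suppose that $q\neq\pm1$ and that $R$ has no component of type $A_1$. The automorphisms of $Z$ that extend to $H(\RD,q)$ are exactly the maps $m_\lambda\mapsto c(\lambda)m_{\sigma\lambda}$, where $c$ is a character of $X/\ZZ R$ and $\sigma$ is an automorphism of $\RD$ preserving the simple roots.
\end{theorem}

The second, Corollary \ref{corpadic}, recovers the root datum of a split $p$-adic group, and the size of the residue field, from its representation theory. The following is not settled here.

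\begin{question}
To what extent does $H(\RD,-1)$ determine $\RD$? What is the classification for unequal parameters?
\end{question}

Section \ref{sec1} fixes notation, and Section \ref{sec2} proves Theorem \ref{thmC}. Sections \ref{sec3} and \ref{sec4} establish triangularity. The rank two computations occupy Section \ref{sec5}. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec6}, and the applications in Section \ref{sec7}.

\section{Preliminaries}\label{sec1}

Fix simple roots $\Pi\subset R$ and let $n$ be the rank of $X$. Let $X^+$ be the set of dominant weights and put
$$C=\{\xi\in X^\vee\otimes\Q\mid\la\alpha,\xi\ra\geq0\text{ for all }\alpha\in\Pi\}.$$
Write $\mu\preceq\lambda$ if $\lambda-\mu\in\Q_{\geq0}\Pi$, or equivalently if $\la\mu,\xi\ra\leq\la\lambda,\xi\ra$ for all $\xi\in C$.

The group algebra $\C[X]$, with basis $\{e^\lambda\}$, is the coordinate ring of the torus $\TT=\Hom(X,\C^\times)$. The ring $Z=\C[X]^W$ is a normal domain with basis $\{m_\lambda\}_{\lambda\in X^+}$. Its units are the nonzero multiples of the $e^\nu$ with $\nu\in X^W$. Let $K\subset L$ be the fraction fields of $Z\subset\C[X]$. Objects attached to a second pair $(\RD',q')$ carry a prime, and we abbreviate $\delta_q$ and $\delta'_{q'}$ to $\delta$ and $\delta'$.

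We have $W\ltimes X=W_a\rtimes\Gamma$. Here $W_a=W\ltimes\ZZ R$ is an affine Coxeter group, and $\Gamma\cong X/\ZZ R$ permutes its simple reflections. The algebra $H=H(\RD,q)$ is generated by the group $\Gamma$ and by elements $T_s$, one for each simple reflection $s$ of $W_a$. The defining relations are the braid relations and
$$(T_s-q)(T_s+1)=0,\qquad \gamma T_s\gamma^{-1}=T_{\gamma s\gamma^{-1}}\quad(\gamma\in\Gamma).$$

We use the following results of Bernstein and Lusztig \cite[Sections 3 and 5]{Lu}. The algebra $H$ contains $\C[X]$, its center is $Z$, and $H=\bigoplus_{w\in W}\C[X]T_w$. Moreover, there is an isomorphism $H\otimes_ZK\cong L\rtimes W$ which is the identity on $\C[X]$ and satisfies
\begin{equation}\label{EDL}\tag{E1.0.1}
T_{s_\alpha}\longmapsto a_\alpha s_\alpha+(q-a_\alpha)\quad(\alpha\in\Pi),\qquad
a_\alpha:=\frac{1-qe^{-\alpha}}{1-e^{-\alpha}}\quad(\alpha\in R).
\end{equation}

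\begin{definition}\cite[Definition 1.1]{CYZ}
Let $A$ be an algebra that is free with basis $z_1,\dots,z_r$ over a central subring $B$, and let $\tr:A\to B$ be the trace of left multiplication. The \emph{discriminant} is $d(A/B)=\det(\tr(z_iz_j))$.
\end{definition}

A change of basis multiplies this determinant by the square of the determinant of the transition matrix.

We also need the order of a differential form at a valuation. Let $F$ be a finitely generated field of transcendence degree $n$ over $\C$. A \emph{divisorial valuation} of $F$ is a valuation $v:F^\times\to\Q$, trivial on $\C$, with infinite cyclic value group and with residue field of transcendence degree $n-1$. Choose a uniformizer $\pi$, and units $x_2,\dots,x_n$ whose residues form a transcendence basis. Over the valuation ring, the forms $d\log\pi,dx_2,\dots,dx_n$ are a basis of the module generated by all $d\log f$ with $f\in F^\times$. Hence
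$$a_v\bigl(f\,(d\log\pi\wedge dx_2\wedge\dots\wedge dx_n)^{\otimes m}\bigr):=v(f)$$
does not depend on the choices.

Let $\omega=d\log e^{\lambda_1}\wedge\dots\wedge d\log e^{\lambda_n}$ for a basis $\{\lambda_i\}$ of $X$. It is well defined up to sign. For $0\neq\xi\in X^\vee\otimes\Q$, the \emph{monomial valuation} $v_\xi$ of $L$ is given by
$$v_\xi\Bigl(\sum c_\lambda e^\lambda\Bigr)=\min\{\la\lambda,\xi\ra\mid c_\lambda\neq0\}.$$

\begin{lemma}\label{lemval}
Let $v$ be a divisorial valuation of $F$.
\begin{enumerate}
\item[(1)] $a_v(d\log f_1\wedge\dots\wedge d\log f_n)\geq0$ for all $f_i\in F^\times$.
\item[(2)] The function $a_v$ is unchanged when $v$ is extended to a finite extension of $F$.
\item[(3)] If $F=L$, then $a_v(\omega)=0$ if and only if $v$ is monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition. For (2), write $\pi=u\varpi^e$ with $\varpi$ a uniformizer of the extension and $u$ a unit. Then $d\log\pi=e\,d\log\varpi+d\log u$, and the same $x_i$ can be used in both fields. As $e$ is invertible, the two generating top forms differ by a unit.

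For (3), define $\xi$ by $\la\lambda,\xi\ra=v(e^\lambda)$. If $\xi=0$, then $\omega$ is regular at $v$, so $a_v(\omega)>0$. Otherwise choose the basis with $\la\lambda_i,\xi\ra=0$ for $i\geq2$. The form $d\log e^{\lambda_1}$ is a nonzero multiple of $d\log\pi$ plus a regular form. Thus $a_v(\omega)=0$ exactly when the residues of $e^{\lambda_2},\dots,e^{\lambda_n}$ are algebraically independent. This says that $v=v_\xi$.
\end{proof}

\section{Discriminant of $H$ over its center}\label{sec2}

For a height one prime $\fp$ of $Z$, let $v_\fp$ be the corresponding valuation of $K$ with value group $\ZZ$.

\begin{lemma}\label{lemdiv}
Let $\fp$ be a height one prime of $Z$.
\begin{enumerate}
\item[(1)] If $\fp$ ramifies in $L$, then its ramification index is $2$ and $v_\fp(\delta_1)=1$. Otherwise $v_\fp(\delta_1)=0$.
\item[(2)] If $q\neq-1$, then $v_\fp(\delta_q)\in\{0,1\}$. If $q=-1$, then $v_\fp(\delta_q)\in\{0,2\}$.
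\end{enumerate}
\end{lemma}

\begin{proof}
An element $w\neq1$ fixing a prime divisor of $\TT$ pointwise has $\operatorname{rank}(w-1)=1$, so it is a reflection. Thus inertia groups have order at most two. Since $s_\alpha(t)=t\,\alpha^\vee(\alpha(t))^{-1}$, the fixed locus of $s_\alpha$ is $\{e^\alpha=\pm1\}$ if $\alpha\in R_2$, and $\{e^\alpha=1\}$ otherwise.

Each $1-ce^\alpha$ with $c\in\C^\times$ is squarefree in $\C[X]$, and such elements are coprime for nonproportional roots. So $\delta_1$ vanishes to order two on the ramified divisors of $\TT$ and on no other divisor. This gives (1), and also (2) for $q=1$. If $q\neq\pm1$, then $\delta_q$ vanishes to order one on the unramified divisors in $\{qe^\alpha=1\}$, and to order two on the ramified divisors in $\{e^\alpha=-1\}$ with $\alpha\in R_2$. If $q=-1$, then $\delta_q$ vanishes on $\{e^\alpha=-1\}$ to order four when $\alpha\in R_2$ and to order two otherwise. Dividing by the ramification indices gives (2).
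\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The ring $B=\C[X]_\fp$ is free over the discrete valuation ring $Z_\fp$; let $\{b_i\}$ be a basis. We compare the $K$-bases $\{b_iT_w\}$ and $\{b_iw\}$ of $L\rtimes W$.

The regular trace of $fw$, for $f\in L$, is $|W|\tr_{L/K}(f)$ if $w=1$ and is zero otherwise. So the Gram matrix of $\{b_iw\}$ has one nonzero block for each pair $(w,w^{-1})$, namely $(|W|\tr_{L/K}(b_i\,w(b_j)))$. Since $\{w(b_j)\}$ is again a basis of $B$, this block has determinant $d(B/Z_\fp)$ up to a unit. Ramification is tame, so Lemma \ref{lemdiv}(1) gives $d(B/Z_\fp)=\delta_1^{|W|/2}$ up to a unit. The Gram determinant of $\{b_iw\}$ is therefore $\delta_1^{|W|^2/2}$ up to a unit.

By \eqref{EDL}, $T_w$ is $f_ww$ plus an $L$-linear combination of shorter elements, where $f_w=\prod a_\alpha$ over the $\alpha>0$ with $w^{-1}\alpha<0$. The transition matrix between the two bases is block triangular. Each positive root occurs in half of the $f_w$, so its determinant is
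$$\prod_{w\in W}N(f_w)=\prod_{\alpha>0}N(a_\alpha)^{|W|/2},$$
where $N$ is the norm of $L/K$. As $N(a_{-\alpha})=N(a_\alpha)$, the square of this determinant is
$$N\Bigl(\prod_{\alpha\in R}a_\alpha\Bigr)^{|W|/2}=(\delta_q/\delta_1)^{|W|^2/2}.$$
Multiplying by $\delta_1^{|W|^2/2}$ proves the first claim. The second follows because $Z$ is normal.
\end{proof}

\begin{definition}
An isomorphism $\phi:Z\to Z'$ is \emph{admissible} if, for every height one prime $\fp$ of $Z$, we have $\delta\in\fp$ if and only if $\delta'\in\phi(\fp)$.
\end{definition}

\begin{corollary}\label{coradm}
A derived equivalence between $H$ and $H'$ induces an admissible isomorphism $Z\to Z'$. The restriction to $Z$ of an isomorphism $H\to H'$ is admissible.
\end{corollary}

\begin{proof}
Let $\kappa(\fp)$ be the residue field of $Z_\fp$. In characteristic zero, a finite dimensional algebra is semisimple exactly when its regular trace form is nondegenerate. By Theorem \ref{thmC}, $H\otimes_Z\kappa(\fp)$ is thus semisimple if and only if $\delta\notin\fp$. This proves the second claim.

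For the first we use Rickard's theorems. There is a tilting complex $P$ over $H$ with endomorphism ring $H'$, and the action of $Z$ on $P$ gives an isomorphism $Z\to Z'$ \cite[Theorem 6.4, Proposition 9.2]{R1}. Use it to view $H'$ as a $Z$-algebra. Both $H_\fp$ and $H'_\fp$ are free over $Z_\fp$, so their higher Tor groups with $\kappa(\fp)$ vanish. Under this condition $P\otimes_Z\kappa(\fp)$ is a tilting complex over $H\otimes_Z\kappa(\fp)$ with endomorphism ring $H'\otimes_Z\kappa(\fp)$ \cite[Theorem 2.1]{R2}. Finally, an algebra derived equivalent to a semisimple algebra is semisimple.
\end{proof}

\section{Valuations determined by the discriminant}\label{sec3}

Consider the form
$$\Omega=\frac{\delta_1}{\delta_q}\,\omega^{\otimes2}=\prod_{\alpha\in R}\frac{1-e^\alpha}{1-qe^\alpha}\;\omega^{\otimes2}.$$
It is $W$-invariant, so it is defined over $K$. The form $\omega$ has no zeros or poles on $\TT$. By Lemma \ref{lemval}(2), $a_{v_\fp}(\omega^{\otimes2})=2/e$, where $e$ is the ramification index of $\fp$. Lemma \ref{lemdiv}(1) then gives
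\begin{equation}\label{Ediv}\tag{E3.0.1}
a_{v_\fp}(\Omega)=2-v_\fp(\delta)\quad\text{for every height one prime }\fp.
\end{equation}

To study $\Omega$ at other valuations we need a count of roots. The proof is the tangent space argument of Richardson \cite{Ri}, as applied to graded Lie algebras by Vinberg \cite{Vi}.

\begin{lemma}\label{lemcount}
Let $\Phi$ be a reduced root system of rank $r\geq1$ and let $t\in\Hom(\ZZ\Phi,\C^\times)$. Let $n(c)$ be the number of $\alpha\in\Phi$ with $t(\alpha)=c$. If $c\neq\pm1$, then $n(c)-n(1)\leq2r-1$.
\end{lemma}

\begin{proof}
View $t$ as an element of the adjoint group $G$ with root system $\Phi$, and let $\fg_c$ be its $c$-eigenspace on the Lie algebra $\fg$. Then $\dim\fg_c=n(c)$ and $\dim\fg_1=r+n(1)$.

The basic invariants give a map $\fg\to\C^r$, each of whose fibers is a finite union of $G$-orbits \cite{Ko}. We may take the Killing quadratic form as one of these invariants. It vanishes on $\fg_c$ because $c^2\neq1$, so the image of $\fg_c$ has dimension at most $r-1$. At a point $x\in\fg_c$, the tangent space of $Gx\cap\fg_c$ lies in $[\fg,x]\cap\fg_c=[\fg_1,x]$. Hence every orbit meets $\fg_c$ in dimension at most $\dim\fg_1$. It follows that $\dim\fg_c\leq r-1+\dim\fg_1$.
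\end{proof}

\begin{proposition}\label{propskel}
Let $v$ be a divisorial valuation of $K$.
\begin{enumerate}
\item[(1)] If $v$ is the restriction of a monomial valuation, then $a_v(\Omega)=0$.
\item[(2)] If it is not, and $q\neq-1$, then $a_v(\Omega)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemval}(2) we may extend $v$ to $L$. Then
\begin{equation}\label{Esum}\tag{E3.2.1}
a_v(\Omega)=2a_v(\omega)+\sum_{\alpha\in R}\bigl(v(1-e^\alpha)-v(1-qe^\alpha)\bigr).
\end{equation}
If $v$ is monomial, every term vanishes, which proves (1). For $q=1$ the sum vanishes, and (2) follows from Lemma \ref{lemval}. Assume now that $q\neq\pm1$ and that $v$ is not monomial.

For real $s\geq0$, let $X_s$ be the set of $\lambda\in X$ such that $v(e^\lambda-c)>s$ for some $c\in\C^\times$. This is a subgroup of $X$, and $t_s:\lambda\mapsto c$ is a character of it. So $R_s=R\cap X_s$ is a root system, empty for large $s$. Let $r_s$ be its rank, and let $n_s(c)$ be the number of $\alpha\in R_s$ with $t_s(\alpha)=c$.

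A root with $v(e^\alpha)\neq0$ contributes zero to the sum in \eqref{Esum} and lies in no $R_s$. If $v(e^\alpha)=0$, then $v(1-ce^\alpha)$ is the length of the interval of those $s$ for which $\alpha\in R_s$ and $t_s(\alpha)=c^{-1}$. Thus the sum in \eqref{Esum} equals
$$\int_0^\infty\bigl(n_s(1)-n_s(q^{-1})\bigr)\,ds.$$
If $R_0=\emptyset$, we get $a_v(\Omega)=2a_v(\omega)>0$.

Suppose that $R_0\neq\emptyset$. The sets $R_s$ form a finite decreasing chain. So we can choose linearly independent $\beta_1,\dots,\beta_m\in R_0$ such that, for every $s$, exactly $r_s$ of them lie in $R_s$. Put $f_i=e^{\beta_i}-t_0(\beta_i)$. Then $\sum_iv(f_i)=\int_0^\infty r_s\,ds$.

Complete the $\beta_i$ to a basis of $X\otimes\Q$ contained in $X$. The wedge product of the corresponding logarithmic differentials is a nonzero scalar multiple of $\omega$. We have $d\log e^{\beta_i}=e^{-\beta_i}f_i\,d\log f_i$ and $v(e^{\beta_i})=0$. Hence $a_v(\omega)\geq\sum_iv(f_i)$ by Lemma \ref{lemval}(1), and
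$$a_v(\Omega)\geq\int_0^\infty\bigl(2r_s+n_s(1)-n_s(q^{-1})\bigr)\,ds.$$
The integrand is zero when $R_s=\emptyset$ and at least $1$ otherwise, by Lemma \ref{lemcount}. The second alternative holds on an interval of positive length, so $a_v(\Omega)>0$.
\end{proof}

\begin{proposition}\label{propform}
Let $\phi:Z\to Z'$ be admissible and let $q\neq-1$. Then $q'\neq-1$, and
$$\phi(\delta)\in(Z')^\times\delta',\qquad\phi(\Omega)\in\C^\times\Omega'.$$
Consequently $\phi$ induces a bijection between the restrictions of monomial valuations to $K$ and those to $K'$.
\end{proposition}

\begin{proof}
Write $\phi(\Omega)=f\Omega'$ with $f\in K'$. By Proposition \ref{propskel}, applied on both sides,
\begin{equation}\label{Epos}\tag{E3.3.1}
v_\xi(f)=a_{v_\xi}(\phi(\Omega))\geq0\quad\text{for all }0\ne\xi\in X'^\vee\otimes\Q.
\end{equation}
By \eqref{Ediv}, $f$ has the same divisor as $\delta'/\phi(\delta)$.

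Suppose that $q'=-1$. By Lemma \ref{lemdiv}(2), the divisor of $\delta'$ is twice that of $\phi(\delta)$. So $f^2=u\delta'$ for a unit $u$ of $Z'$. Take $\xi$ to be a coroot. Then $v_\xi(u)=0$, while $v_\xi(\delta')<0$ by \eqref{Edelta}. This contradicts \eqref{Epos}.

Thus $q'\neq-1$, and $\delta'$ and $\phi(\delta)$ have the same divisor. It follows that $f$ is a unit, say $f=ce^\nu$. Now \eqref{Epos} forces $\nu=0$. The last statement follows from Proposition \ref{propskel}.
\end{proof}

\section{Triangular automorphisms}\label{sec4}

For $\xi\in C$ and $0\neq f\in\C[X]$, let $\deg_\xi f$ be the largest value of $\la\lambda,\xi\ra$ such that $e^\lambda$ occurs in $f$. On $Z$ we have
$$\deg_\xi\Bigl(\sum_{\lambda\in X^+}c_\lambda m_\lambda\Bigr)=\max\{\la\lambda,\xi\ra\mid c_\lambda\neq0\}.$$
So distinct $\xi\in C$ give distinct functions on $Z$. For $\xi\neq0$, these functions are precisely the negatives of the restrictions of the monomial valuations.

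\begin{definition}
An automorphism $\phi$ of $Z$ is \emph{triangular} if, for all $\lambda\in X^+$,
$$\phi(m_\lambda)\in c(\lambda)m_\lambda+\sum_{\mu\in X^+,\ \mu\prec\lambda}\C m_\mu\qquad\text{with }c(\lambda)\in\C^\times.$$
\end{definition}

This is equivalent to saying that $\phi$ preserves $\deg_\xi$ for all $\xi\in C$. The function $c$ is multiplicative on $X^+$, so it extends to a character of $X$. We call it the \emph{leading character} of $\phi$.

\begin{proposition}\label{proptri}
Let $\phi:Z\to Z'$ be admissible and let $q\neq-1$. There is an isomorphism $\sigma:X\to X'$ with the following properties.
\begin{enumerate}
\item[(1)] It carries $X^+$ onto $X'^+$, and the simple reflections of $W$ to those of $W'$.
\item[(2)] If $X$ is identified with $X'$, and hence $Z$ with $Z'$, by means of $\sigma$, then $\phi$ is triangular and $\phi(\delta)\in\C^\times\delta'$.
\end{enumerate}
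\end{proposition}

\begin{proof}
Proposition \ref{propform} gives a bijection $\tau:C'\to C$ such that $\deg_\xi\phi(f)=\deg_{\tau\xi}f$ for all $\xi\in C'$ and $0\ne f\in Z$.

Let $\mu\in X'^+$ and fix $\xi_0$ in the interior of $C'$. Choose $m_\lambda$ occurring in $\phi^{-1}(m_\mu)$ with $\la\lambda,\tau\xi_0\ra$ maximal. Then choose $m_\nu$ occurring in $\phi(m_\lambda)$ with $\la\nu,\xi_0\ra$ maximal. For all $\xi\in C'$,
$$\la\nu,\xi\ra\leq\deg_\xi\phi(m_\lambda)=\la\lambda,\tau\xi\ra\leq\deg_{\tau\xi}\phi^{-1}(m_\mu)=\la\mu,\xi\ra,$$
with equality throughout at $\xi_0$. A linear function that is nonnegative on $C'$ and vanishes at an interior point is zero. So $\nu=\mu$, and $\la\lambda,\tau\xi\ra=\la\mu,\xi\ra$ on all of $C'$.

This identity determines $\lambda$ from $\mu$, and the argument is symmetric in $Z$ and $Z'$. Hence $\lambda\mapsto\mu$ is an additive bijection $X^+\to X'^+$. It extends to an isomorphism $\sigma:X\to X'$ whose transpose restricts to $\tau$. Identify $X$ with $X'$ through $\sigma$. Then $X^+=X'^+$, $C=C'$, and $\tau$ is the identity.

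The dual cone of $C$ is spanned by the simple roots, and the dual cone of $X^+$ by the simple coroots. So for each $\alpha\in\Pi$ there are $\alpha',\beta'\in\Pi'$ and $a,b>0$ with $\alpha=a\alpha'$ and $\alpha^\vee=b\beta'^\vee$. From $ab\la\alpha',\beta'^\vee\ra=2$ we get $\beta'=\alpha'$ and $ab=1$. Thus $s_\alpha=s_{\alpha'}$, which proves (1).

Since $\tau$ is the identity, $\phi$ is triangular. By Proposition \ref{propform}, $\phi(\delta)=ce^\nu\delta'$ with $\nu\in X^W$. For $W$-invariant $\xi$ we have $\deg_\xi\delta=\deg_\xi\delta'=0$, and hence $\la\nu,\xi\ra=0$. Therefore $\nu=0$.
\end{proof}

For the rest of this section and in Section \ref{sec5} we work under the following hypothesis.
\begin{equation}\label{Ehyp}\tag{E4.2.1}
\parbox{0.84\textwidth}{The root data $\RD$ and $\RD'$ have the same lattice, dominant weights and simple reflections; $q,q'\neq-1$; and $\phi$ is a triangular automorphism of $Z$, with leading character $c$, such that $\phi(\delta)\in\C^\times\delta'$.}
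\end{equation}
For $\alpha\in\Pi$, let $\alpha'\in\Pi'$ be the simple root with the same reflection.

\begin{lemma}\label{lemroots}
Suppose that $\alpha'\neq\alpha$. Then one of the following holds.
\begin{enumerate}
\item[(1)] The root $\alpha$ belongs to a pair of simple roots of type $B_2$.
\item[(2)] The roots $\alpha$ and $\alpha'$ lie in rank one direct factors of $\RD$ and $\RD'$, with the same lattice and the same complement. One factor is the root datum of $SL_2$ and the other is that of $PGL_2$.
\end{enumerate}
Moreover, $\alpha$ belongs to no pair of simple roots of type $A_2$ or $G_2$.
\end{lemma}

\begin{proof}
Let $\alpha_0$ and $\alpha_0^\vee$ be the primitive vectors in the directions of $\alpha$ and $\alpha^\vee$. Both $(\alpha,\alpha^\vee)$ and $(\alpha',\alpha'^\vee)$ have the form $(a\alpha_0,b\alpha_0^\vee)$, with positive integers $a,b$ such that $ab\la\alpha_0,\alpha_0^\vee\ra=2$. As they are different, $\la\alpha_0,\alpha_0^\vee\ra=1$ and the two pairs are $(2\alpha_0,\alpha_0^\vee)$ and $(\alpha_0,2\alpha_0^\vee)$.

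If $\beta\in\Pi$ is adjacent to $\alpha$, then one of the two Cartan integers of $\{\alpha,\beta\}$ is even, so this pair has type $B_2$. If there is no such $\beta$, then $X=\ZZ\alpha_0\oplus\ker\alpha_0^\vee$ decomposes both root data, and (2) holds.
\end{proof}

Let $J\subseteq\Pi$, with root system $R_J$ and Weyl group $W_J$, and put $X_0=X^{W_J}$. The lattice $X/X_0$ and the roots $R_J$ form a semisimple root datum $\RD_J$. Define $\RD'_J$ in the same way, on the same lattice.

\begin{lemma}\label{lemlevi}
Let $J\neq\emptyset$. Hypothesis \eqref{Ehyp} holds for $(\RD_J,q)$, $(\RD'_J,q')$ and a triangular automorphism whose leading character agrees with $c$ on $R_J$.
\end{lemma}

\begin{proof}
Choose $\xi\in C$ vanishing on $J$ and on no other simple root. For $0\neq f\in\C[X]$, let $\ini(f)$ be the sum of the terms of $f$ of highest $\xi$-degree. For $\lambda\in X^+$, $\ini(m_\lambda)$ is the $W_J$-orbit sum $m^J_\lambda$. So the associated graded ring of $Z$ for $\deg_\xi$ is the subalgebra $A\subseteq\C[X]^{W_J}$ spanned by these $m^J_\lambda$.

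The map $\phi$ induces an automorphism $\bar\phi$ of $A$ with $\bar\phi(\ini f)=\ini\phi(f)$. The element $\bar\phi(m_\lambda^J)$ is $c(\lambda)m_\lambda^J$ plus a combination of $m_\mu^J$ with $\mu\in X^+$ and $0\neq\lambda-\mu\in\Q_{\geq0}J$. If $\lambda\in X_0$, there is no such $\mu$. Indeed, $\mu-\lambda$ would be a nonzero $J$-dominant element of $-\Q_{\geq0}J$. Therefore $\bar\phi(e^\nu)=c(\nu)e^\nu$ for $\nu\in X_0\cap X^+$.

Every $J$-dominant weight becomes dominant after adding a suitable such $\nu$. So inverting these $e^\nu$ in $A$ gives $\C[X]^{W_J}$. Thus $\bar\phi$ extends to an automorphism of $\C[X]^{W_J}$. It has the same triangular shape, and it multiplies $e^\nu$ by $c(\nu)$ for every $\nu\in X_0$.

Since $X_0\cap\Q J=0$, there is a character $t$ of $X$ that is trivial on $X\cap\Q J$ and equals $c^{-1}$ on $X_0$. It is $W_J$-invariant. Compose $\bar\phi$ with $e^\lambda\mapsto t(\lambda)e^\lambda$. The result fixes $e^\nu$ for all $\nu\in X_0$, so it descends to
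$$\C[X]^{W_J}/(e^\nu-1\mid\nu\in X_0)=\C[X/X_0]^{W_J}.$$
There it is triangular, with leading character $ct$.

By \eqref{Edelta}, $\ini(\delta)$ is the product of the factors indexed by $R_J$ and a nonzero multiple of some $e^\nu$ with $\nu\in X_0$. The factors indexed by $R_J$ are fixed by $t$. A coroot of $R_J$ takes only even values on $X$ if and only if it does so on $X/X_0$. Hence the image of $\ini(\delta)$ is a nonzero multiple of the element \eqref{Edelta} for $(\RD_J,q)$. The same applies to $\delta'$, and $\bar\phi(\ini\delta)\in\C^\times\ini\delta'$.
\end{proof}

\section{Rank two cases}\label{sec5}

In this section \eqref{Ehyp} holds, $X$ has rank two and $R$ is irreducible of rank two. Put
$$k=q+2+q^{-1}\neq0,\qquad h=h(q),\qquad\text{so that}\quad h^2=(k-4)/k.$$
The identity
$$(1-qe^\alpha)(1-qe^{-\alpha})=-q\,(e^\alpha+e^{-\alpha}+2-k)$$
shows that, up to a scalar, $\delta$ depends on $q$ only through $k$. We write $\sim$ for equality up to a nonzero scalar. In types $A_2$ and $G_2$ we have $R_2=\emptyset$, and $R=R'$ by Lemma \ref{lemroots}.

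\begin{lemma}\label{lemA2}
In type $A_2$, we have $k=k'$, and $c$ is trivial on $R$.
\end{lemma}

\begin{proof}
Write the roots multiplicatively as $t_i/t_j$, where $t_1t_2t_3=1$. Let $z_1=\sum t_i$, $z_2=\sum t_i^{-1}$ and $w=z_1z_2$. The three elements $t_i/t_j+t_j/t_i+2$ have elementary symmetric functions
$$w+3,\qquad z_1^3+z_2^3-w+3,\qquad(w-1)^2.$$
Therefore
\begin{equation}\label{EA2}\tag{E5.1.1}
\delta\sim D_k:=w^2-k(z_1^3+z_2^3)+(k^2+k-2)w-(k-1)^3.
\end{equation}

We claim that $\phi$ rescales each of $w,z_1^3,z_2^3$. If $X$ is the weight lattice, then $Z=\C[z_1,z_2]$, and triangularity gives $\phi(z_i)=c_iz_i+b_i$. The monomials $z_1^2z_2$ and $z_1z_2^2$ do not occur in $D_{k'}$, so $b_1=b_2=0$. If $X$ is the root lattice, then $Z$ is generated by $w,z_1^3,z_2^3$, and triangularity gives
$$\phi(w)=\gamma w+b,\qquad\phi(z_i^3)=\gamma_iz_i^3+b_iw+b_i'.$$
Apply $\phi$ to $z_1^3z_2^3=w^3$. The coefficients of $z_i^3w$ and $z_i^3$ show that all $b_i$ and $b_i'$ vanish, and then $b=0$. This proves the claim.

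So $\phi(w)=\gamma w$ and $\phi(z_i^3)=\gamma_iz_i^3$, with $\gamma_1\gamma_2=\gamma^3$, and $\phi(D_k)=\gamma^2D_{k'}$. The coefficients of $z_i^3$ give $k\gamma_i=\gamma^2k'$, whence $\gamma=k^2/k'^2$. The two remaining coefficients show that the polynomials
$$1+x-2x^2\qquad\text{and}\qquad g(x)=x(1-x)^3$$
each take the same value at $x=1/k$ and at $x'=1/k'$. If $x\neq x'$, the first gives $x'=\frac12-x$. But
$$g(x)-g(\tfrac12-x)=4(x-\tfrac14)^3,$$
so $x=x'=\frac14$, a contradiction. Hence $k=k'$ and $\gamma=\gamma_1=\gamma_2=1$. The highest weights of $w,z_1^3,z_2^3$ generate the root lattice, so $c$ is trivial on it.
\end{proof}

\begin{lemma}\label{lemG2}
In type $G_2$, we have $k=k'$ and $c=1$.
\end{lemma}

\begin{proof}
With $t_i,z_i,w$ as in the previous proof, the long roots are the $t_i/t_j$ and the short roots are the $t_i^{\pm1}$. We have $Z=\C[u,w]$, where $u=z_1+z_2$. By triangularity, $\phi(u)\in\gamma u+\C$ and $\phi(w)\in\epsilon w+\C u+\C$, where $\gamma$ and $\epsilon$ are the values of $c$ on the fundamental weights.

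The long roots contribute to $\delta$ the factor $D_k$ of \eqref{EA2}, in which $z_1^3+z_2^3=u^3-3uw$. The elements $t_i+t_i^{-1}$ have elementary symmetric functions $u$, $u+w-3$ and $u^2-2u-2w+2$. So the short roots contribute
$$E_k=u^2-kw+(k-1)(k-4)u-(k-1)^2(k-4).$$
In the coordinates $U=u+k-1$ and $V=w+\frac32kU-(k-1)^2$, these factors become
\begin{align*}
D_k&=V^2-kU^2\bigl(U-\tfrac34(k-4)\bigr),\\
E_k&=U^2-kV+\tfrac12(5k^2-14k+12)U-3(k-1)^2(k-3).
\end{align*}
They are irreducible of different degrees and $\phi$ is affine. So $\phi(D_k)\sim D_{k'}$ and $\phi(E_k)\sim E_{k'}$.

Let $U',V'$ be the coordinates attached to $k'$. Since $D_{k'}$ has no term linear in $V'$, we get $\phi(V)=\epsilon V'$. The cubics in $U$ and $U'$ have zero as their only multiple root, so $\phi(U)=\gamma U'$. Comparing coefficients gives $k\gamma^3=k'\epsilon^2$ and $k\epsilon=k'\gamma^2$, whence $\gamma=k^3/k'^3$. The remaining coefficients show that the polynomials
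$$g_1=x^2-4x^3,\qquad g_2=5x-14x^2+12x^3,\qquad g_3=x^3(1-x)^2(1-3x)$$
each take the same value at $x=1/k$ and at $x'=1/k'$.

Suppose that $x\neq x'$. From $g_2+3g_1=5x-11x^2$ we get $x+x'=5/11$, and then $g_1$ gives $xx'=45/484$. So $x$ and $x'$ are the complex conjugates $(5\pm2\iota)/22$, where $\iota^2=-5$. Thus $g_3(x)$ must be real. However,
$$22^6g_3\Bigl(\frac{5+2\iota}{22}\Bigr)=(-175+110\iota)(-157-2090\iota),$$
and the coefficient of $\iota$ in this product is $348480$. Hence $k=k'$, and then $\gamma=\epsilon=1$.
\end{proof}

\begin{lemma}\label{lemB2}
In type $B_2$, we have $h^4=h'^4$. If $q\neq1$, then $R=R'$. If $q=q'\neq1$, then $c$ is trivial on $R$.
\end{lemma}

\begin{proof}
We may take $X=\ZZ\varepsilon_1\oplus\ZZ\varepsilon_2$, with $W$ acting by signed permutations. Each of $R$ and $R'$ consists of $\pm\varepsilon_1\pm\varepsilon_2$ together with either the $\pm2\varepsilon_i$ (the case $Sp_4$) or the $\pm\varepsilon_i$ (the case $SO_5$). Put $y_i=e^{\varepsilon_i}+e^{-\varepsilon_i}$, $z_1=y_1+y_2$ and $z_2=y_1y_2$. Then $Z=\C[z_1,z_2]$ and
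$$\phi(z_1)\in c_1z_1+\C,\qquad\phi(z_2)\in c_2z_2+\C z_1+\C,$$
where $c_1=c(\varepsilon_1)$ and $c_2=c(\varepsilon_1+\varepsilon_2)$.

The roots $\pm\varepsilon_1\pm\varepsilon_2$ contribute to $\delta$ the irreducible factor
$$p=z_1^2-kz_2+k(k-4).$$
The other roots contribute $\prod_i(y_i^2-k)$ for $Sp_4$. For $SO_5$, where they lie in $R_2$, they contribute $\prod_i(y_i+2-k)(y_i+2)$. Hence $\delta\sim p\,\ell_{a_1}\ell_{a_2}$, where $\ell_a=z_2-az_1+a^2$ and
$$\{a_1,a_2\}=\{\pm\sqrt k\}\ \text{ for }Sp_4,\qquad\{a_1,a_2\}=\{-2,\,k-2\}\ \text{ for }SO_5.$$
As $\phi$ is affine, it sends $p$ to a multiple of $p'$ and matches up the linear factors. In $Z/(p)=\C[z_1]$ we have
$$k\ell_{a_i}=(z_1-m_i)^2-n_i,\qquad m_i=\tfrac12ka_i,\qquad n_i=\tfrac14k(k-4)(a_i^2-4).$$
Here $m_1\neq m_2$. The unordered pair of numbers $n_i/(m_1-m_2)^2$ is unchanged by an affine substitution in $z_1$, so it is the same for $\delta$ and $\delta'$. It equals
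$$\{h^4/4,\ h^4/4\}\ \text{ for }Sp_4,\qquad\{0,\ h^4\}\ \text{ for }SO_5.$$
This proves the first two statements.

Let $q=q'\neq1$. The substitution permutes $m_1$ and $m_2$, so $c_1=\pm1$. For $SO_5$ it fixes both, since the two numbers above differ, and so $c_1=1$. From $\phi(p)\sim p$ we get $c_2=c_1^2=1$. In both cases $c$ is trivial on $R$.
\end{proof}

\section{The isomorphism problem}\label{sec6}

We first construct the required isomorphisms.

\begin{lemma}\label{lemiso}
\quad
\begin{enumerate}
\item[(1)] If $q,q'$ satisfy Theorem \ref{thmA}(3), then $H(\RD,q)\cong H(\RD,q')$.
\item[(2)] If $q\neq-1$, exchanging direct factors $SL_2$ and $PGL_2$ of $\RD$ does not change $H(\RD,q)$ up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map that is the identity on $\Gamma$ and sends $T_s$ to $-qT'_s$ is an isomorphism $H(\RD,q)\to H(\RD,q^{-1})$. This deals with case (a).

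For $q\neq-1$, put $h=h(q)$ and define $u_s$ by $T_s=\frac{q+1}2(u_s+h)$. The quadratic relation becomes $u_s^2=1$. If $st$ has order $2$, the braid relation becomes $u_su_t=u_tu_s$. If $st$ has infinite order, there is no relation. In case (c) nothing else occurs, so the presentation does not involve $q$.

Suppose that $st$ has order $4$. Put $A=(u_s+h)(u_t+h)$ and $B=(u_t+h)(u_s+h)$, so that the braid relation is $A^2=B^2$. Put $\kappa=u_su_t-u_tu_s$ and $z=u_su_t+u_tu_s$. Using only $u_s^2=u_t^2=1$, one sees that $\kappa$ anticommutes with $u_s$ and $u_t$, and that $z$ commutes with both. Since $A-B=\kappa$ and $A+B=z+2h(u_s+u_t)+2h^2$, we get
$$A^2-B^2=\tfrac12\bigl((A+B)\kappa+\kappa(A+B)\bigr)=\kappa(z+2h^2).$$
So the braid relation is $\kappa(z+2h^2)=0$. Changing the sign of exactly one of $u_s,u_t$ turns it into $\kappa(z-2h^2)=0$.

A component of type $B_2$ has as affine diagram a path with three vertices and both edges labeled $4$. The group $\Gamma$ fixes its middle vertex. In case (b) with $h(q')^2=-h(q)^2$, send $u_s$ to $-u'_s$ at every such middle vertex, and to $u'_s$ at all other vertices. Together with the identity on $\Gamma$, this is an isomorphism. If $h(q')^2=h(q)^2$, we are in case (a).

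(2) The Hecke algebra of a product of root data is the tensor product of the Hecke algebras of the factors. For both $SL_2$ and $PGL_2$, the group $W\ltimes X$ is infinite dihedral. By (1), both Hecke algebras are isomorphic to its group algebra.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The stated conditions are sufficient for an isomorphism, by Lemma \ref{lemiso} and the equality $H(\RD,1)=\C[W\ltimes X]$.

Conversely, suppose that $H(\RD,q)$ and $H(\RD',q')$ are derived equivalent. Corollary \ref{coradm} gives an admissible isomorphism $\phi:Z\to Z'$, whose inverse is also admissible. By Proposition \ref{propform}, $q=-1$ if and only if $q'=-1$. This finishes Theorem \ref{thmA} when $q=-1$.

Let $q\neq-1$. By Proposition \ref{proptri} we may identify $X$ with $X'$ so that \eqref{Ehyp} holds. In particular $W=W'$, which is condition (2) of Theorem \ref{thmB}. By Lemma \ref{lemlevi}, the results of Section \ref{sec5} apply to every pair $J$ of adjacent simple roots.

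If $R$ has a component of type other than $A_1$ or $B_2$, then some such $J$ has type $A_2$ or $G_2$. Lemmas \ref{lemA2} and \ref{lemG2} give $k=k'$, that is, $q'=q^{\pm1}$. Otherwise, if $R$ has a component of type $B_2$, Lemma \ref{lemB2} gives $h(q)^4=h(q')^4$. In the remaining case all components have type $A_1$. So Theorem \ref{thmA}(3) holds.

Finally, let $q\neq\pm1$ and let $\alpha\in\Pi$ satisfy $\alpha'\neq\alpha$. Lemma \ref{lemB2} excludes case (1) of Lemma \ref{lemroots}, so case (2) holds. All other simple roots of $\RD$ and $\RD'$ coincide, and so do their coroots. This is condition (1) of Theorem \ref{thmB}.
\end{proof}

\section{Applications}\label{sec7}

\subsection{Automorphisms}
The passage from a unipotent automorphism to its logarithm in the next proof follows \cite[Lemma 7.12 and Theorem 7.13]{CYZ}.

\begin{lemma}\label{lemuni}
Let $q\neq-1$. An admissible triangular automorphism $\phi$ of $Z$ with trivial leading character is the identity.
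\end{lemma}

\begin{proof}
Only finitely many dominant weights lie below a given one, so $\phi-1$ is locally nilpotent. Hence $\partial=\log\phi$ is a locally nilpotent derivation of $Z$, and $\phi=\exp\partial$.

Suppose that $\partial\neq0$. Choose $y\in Z$ with $\partial y\neq0=\partial^2y$ and put $x=y/\partial y$. Then $K=K_0(x)$, where $K_0$ is the fraction field of $\ker\partial$ and $x$ is transcendental over $K_0$. The map $\phi$ fixes $K_0$ and sends $x$ to $x+1$.

Write $\Omega=f\,(dx\wedge\eta)^{\otimes2}$, where $\eta$ is a nonzero top form of $K_0$. By Proposition \ref{propform}, $f(x+1)\in\C^\times f(x)$. The finite set of zeros and poles of $f$ in $\overline{K_0}$ is then stable under translation by $1$. So it is empty, and $f\in K_0$.

Let $v$ be the valuation of $K$ that is trivial on $K_0$ and has $v(x)=-1$. Since $dx=-x\,d\log(1/x)$, we get $a_v(\Omega)=-2$. This contradicts Proposition \ref{propskel}.
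\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Each listed map extends to $H$. Indeed, $\sigma$ acts on the defining presentation, and $c$ acts by rescaling the elements of $\Gamma$, which multiplies $e^\lambda$ by $c(\lambda)$.

Conversely, let $\phi$ be the restriction of an automorphism of $H$. It is admissible by Corollary \ref{coradm}; let $\sigma$ be given by Proposition \ref{proptri}. As there is no component of type $A_1$, the last paragraph of Section \ref{sec6} shows that $\sigma$ is an automorphism of $\RD$ preserving $\Pi$. After composing with $\sigma^{-1}$, we may assume that $\phi$ is triangular, with leading character $c$.

Every simple root belongs to an adjacent pair. By Lemma \ref{lemlevi} and Section \ref{sec5}, $c$ is therefore trivial on $R$. After composing with the automorphism given by $c^{-1}$, we may assume that $c=1$. Now Lemma \ref{lemuni} applies.
\end{proof}

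\subsection{Representations of $p$-adic groups}
Let $G$ be a split connected reductive group over a finite extension $F$ of $\Q_p$ whose residue field has $q$ elements. Let $\RD$ be the dual of the root datum of $G$. We recall three facts about the category $\operatorname{Rep}G$ of smooth complex representations of $G(F)$.
\begin{enumerate}
\item[(i)] It is a product of indecomposable blocks. The center of each block has Krull dimension at most the rank of $G$, with equality exactly for the principal series blocks \cite{Be}.
\item[(ii)] The Iwahori block, which contains the trivial representation, is equivalent to the category of $H(\RD,q)$-modules \cite{IM,Bo}.
\item[(iii)] Suppose that $G$ has connected center and that $p$ exceeds a bound depending only on the root system. Then each principal series block is equivalent to the category of $H(\RD_\chi,q)$-modules. Here $\RD_\chi$ has the same lattice as $\RD$, and its roots form a possibly empty subset $R_\chi\subseteq R$ \cite[Sections 7 and 8]{Ro}.
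\end{enumerate}

\begin{corollary}\label{corpadic}
Let $G$ over $F$ and $G'$ over $F'$ be two such groups, neither of them a torus. Suppose that the root system of $G$ has no component of type $A_1$. Then $q=q'$ and $\RD\cong\RD'$ in each of the following situations.
\begin{enumerate}
\item[(1)] The Iwahori blocks of $G$ and $G'$ are derived equivalent.
\item[(2)] Both groups satisfy the hypotheses of {\rm(iii)}, and $\operatorname{Rep}G$ is equivalent to $\operatorname{Rep}G'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The numbers $h(q)$ and $h(q')$ are real and positive, so $h(q)^4=h(q')^4$ forces $q=q'$. Apply (ii) and Theorem \ref{thmB}.

(2) The equivalence matches blocks and their centers. By (i) it matches the principal series blocks. So $H(\RD,q)$ is Morita equivalent to some $H(\RD'_\chi,q')$. We have $R'_\chi\neq\emptyset$, since $H(\RD,q)$ has a nonsemisimple fiber over its center by Theorem \ref{thmC}. Theorem \ref{thmB} gives $q=q'$ and $\RD\cong\RD'_\chi$.

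In the same way, $H(\RD',q')$ is Morita equivalent to some $H(\RD_\psi,q)$, and Theorem \ref{thmB} gives $|R'|=|R_\psi|\leq|R|=|R'_\chi|$. Hence $R'_\chi=R'$, and $\RD\cong\RD'$.
\end{proof}

Some restriction on components of type $A_1$ is needed: by Theorem \ref{thmA}, the Iwahori block of $GL_2(F)$ does not depend on $F$.

\end{document}
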